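\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\hf}{\tfrac12}
\begin{document}

\title{Factorization of the diagonal Ising form factors to all orders,\\ and its failure for non-integer $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assis, Maillard and McCoy expressed the two-fold and three-fold diagonal form factors of the Ising model through the functions $F_N={}_2F_1([1/2,N+1/2];[N+1];t)$ and $F_{N+1}$, with palindromic polynomials as coefficients. They conjectured the same structure for every $j$-fold integral $f^{(j)}_{N,N}(t)$. We prove this conjecture for all $j$ and $N$, including the exact degrees and orders of vanishing of the polynomials. The constants in the factorization, and the first and last $N$ coefficients of every polynomial, are found in closed form. We also prove a converse. The integrals converge for ${\rm Re}\,N>-1/2$, and when $N$ is not an integer none of those with $j\geq2$ is algebraic over $F_N$, $F_{N+1}$ and the powers of $t$. For rational $N$ and $j\ge2$, the form factor is a sum of products of one dimensional integrals of algebraic functions if and only if $N$ is an integer.
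\end{abstract}

\noindent{\bf AMS Classification scheme numbers}: 82B20, 34M55, 33C05, 33E05, 14D05

\section{Introduction}

The large distance expansion of the Ising correlations goes back to Wu \cite{wu}, and was carried to all orders by Wu, McCoy, Tracy and Barouch \cite{wmtb}. On the diagonal of the square lattice it reads
\begin{equation}
\langle\sigma_{0,0}\sigma_{N,N}\rangle=(1-t)^{1/4}\sum_j f^{(j)}_{N,N}(t),\qquad f^{(0)}_{N,N}=1 .
\end{equation}
Here $j$ runs over the even integers for $T<T_c$ and over the odd integers for $T>T_c$, and the sign in $t=(\sinh 2E^v/k_BT\,\sinh 2E^h/k_BT)^{\pm2}$ is chosen so that $t<1$. The form factor $f^{(j)}_{N,N}$ is a $j$-fold integral, for which we use the expression of Lyberg and McCoy \cite{lm}. The first one is
\begin{equation}
f^{(1)}_{N,N}=c_N\,t^{N/2}F_N,\qquad F_N={}_2F_1([1/2,N+1/2];[N+1];t),\qquad c_N=\frac{(1/2)_N}{N!}.
\end{equation}

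In 2007 Boukraa et al.\ \cite{holo} found by computer algebra that, for $j\leq9$ and small $N$, these integrals are polynomials in the complete elliptic integrals. Assis, Maillard and McCoy \cite{amm} then noticed that the results are much more regular in the basis $F_N,F_{N+1}$. Write $j=2n+\epsilon$ with $\epsilon\in\{0,1\}$, and put $\hat f^{(j)}_N=t^{-\epsilon N/2}f^{(j)}_{N,N}$.

\medskip
\noindent{\bf Conjecture} \cite{amm}. There are constants $K^{(j)}_i$ and polynomials $C^{(j)}_m(N;t)$ such that
\begin{equation}\label{form}
\hat f^{(j)}_N=\sum_{i=0}^{n-1}K^{(j)}_i\,\hat f^{(2i+\epsilon)}_N+\sum_{m=0}^{j}C^{(j)}_m(N;t)\,F_N^{j-m}F_{N+1}^m .
\end{equation}
For $N\geq1$ the polynomial $C^{(j)}_m$ has degree $n(2N+1)$, vanishes to order $m$ at $t=0$, and satisfies
\begin{equation}\label{pal}
C^{(j)}_m(N;t)=t^{n(2N+1)+m}\,C^{(j)}_m(N;1/t).
\end{equation}

The cases $j=2,3$ are derived in \cite{amm} by solving linear differential equations for the $C^{(j)}_m$. For $j=4$ these equations have order 20, and a solution was proposed and checked for $N\le10$. The general case is listed as unproved in the review \cite{romance}, and we know of no later proof.

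In this paper we prove the conjecture, and we show that the factorization breaks down at every order $j\geq2$ as soon as $N$ is not an integer. We work with the generating functions in which $f^{(j)}_{N,N}$ is weighted by $\lambda^j$. The closest earlier work on these is by Mangazeev and Guttmann \cite{mg}. They obtained a Toda equation in $N$ from the Painlev\'e VI equation of Jimbo and Miwa \cite{jm}, together with theta function formulas for small $N$; see also \cite{ongp,holo,conn}. The substitution $\lambda=\sin\varphi$ and the factor $\cos^N\varphi$ which we use below can be seen in their formulas. In \cite{mg} the identification with the integrals rests on series expansions, so we derive what we need directly from the integrals.

We know of no earlier form of the converse. It is in keeping with the exceptional position of Picard's case of Painlev\'e VI found by Cantat and Loray \cite{cl}. A failure of factorization in a different, classical, integrable system is discussed by Martin and Smirnov \cite{ms}.

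The results are stated in Sec.~2. In Sec.~3 we derive differential relations for the generating functions, valid for complex $N$. In Sec.~4 we deduce (\ref{form}) and (\ref{pal}), with coefficients which at that stage are only Laurent polynomials in $t^{1/2}$. In Sec.~5 we show that they are polynomials of the conjectured order and degree. Sec.~6 treats non-integer $N$, and Sec.~7 contains concluding remarks.

\section{Summary of formalism and results}

Put
\begin{equation}
k=t^{1/2},\qquad s=k+k^{-1},\qquad w(x)=(x+x^{-1}-s)^{1/2}\quad(0<x<k).
\end{equation}
Let $\Delta$ be the Vandermonde product, and for $\nu=\pm1/2$ define
\begin{equation}\label{I}
I_{p,q}(N)=\frac{1}{p!\,q!\,\pi^{p+q}}\int_{(0,k)^{p+q}}
\frac{\Delta(x)^2\Delta(y)^2}{\prod_{a,b}(1-x_ay_b)^2}
\prod_{a=1}^p\frac{x_a^{N+q-p}\,dx_a}{w(x_a)^{2\nu}}\prod_{b=1}^q y_b^{N+p-q}w(y_b)^{2\nu}\,dy_b .
\end{equation}
Unless stated otherwise $\nu=1/2$. After each variable is rescaled by $k$, the form factor integrals of \cite{lm,amm} become
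\begin{equation}\label{fI}
f^{(2n)}_{N,N}=I_{n,n}(N),\qquad k^{1/2}f^{(2n+1)}_{N,N}=I_{n+1,n}(N).
\end{equation}
They converge, and are holomorphic in $N$, for ${\rm Re}\,N>-1/2$. The same rescaling shows that
\begin{equation}\label{small}
\hat f^{(j)}_N=t^{n(N+n+\epsilon)}\times(\mbox{a function analytic at }t=0).
\end{equation}

\subsection{General formalism}

We use the derivations
\begin{equation}
\delta=(s^2-4)\frac{d}{ds},\qquad D=t\frac{d}{dt}=-\frac{k}{2(1-t)}\,\delta,
\end{equation}
and the formal power series in $\lambda$
\begin{equation}
\tau_N=\sum_{n\ge0}\lambda^{2n}I_{n,n}(N),\qquad \sigma_N=\sum_{n\ge0}\lambda^{2n+1}I_{n+1,n}(N),\qquad
r_N=\frac{\sigma_N}{\tau_N},\qquad h_N=\delta\ln\tau_N .
\end{equation}
We also write
\[
Q_N=c_Nk^{N+1/2}F_N,\qquad d=h_N-h_{N+1},\qquad {\bf r}=\begin{pmatrix}r_N\\ r_{N+1}\end{pmatrix},\qquad
J=\begin{pmatrix}s&-2\\2&-s\end{pmatrix},\qquad \Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
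\]
so that $r_N=\lambda Q_N+O(\lambda^3)$.

\medskip
\noindent{\bf Proposition.} {\em For ${\rm Re}\,N>-1/2$ we have
\begin{align}
(\delta-s)h_{N+1}&=(2N+1)(2N+3)\Bigl(\frac{\tau_N\tau_{N+2}}{\tau_{N+1}^2}-1\Bigr),\label{toda}\\
\delta{\bf r}&=-\bigl((N+\hf)J+d\,\Sigma\bigr){\bf r}.\label{req}
\end{align}
Moreover there is a vector $\boldsymbol\rho=(\rho_1,\rho_2)^T=J{\bf r}+O(\lambda^3)$, odd in $\lambda$, such that}
\begin{gather}
\delta\boldsymbol\rho=-\bigl((N+\hf-\Sigma)J+d\,\Sigma\bigr)\boldsymbol\rho,\label{rhoeq}\\
d=(N+\hf)(r_{N+1}\rho_1-r_N\rho_2),\qquad
h_N=\frac{2N+1}{4}\bigl[(2N-1)r_N\rho_2-(2N+1)r_{N+1}\rho_1\bigr].\label{dh}
\end{gather}

Equation (\ref{toda}) is the Toda equation of \cite{mg}.

\subsection{Explicit results for integer $N$}

For $N\geq1$ let
\begin{equation}\label{W}
\beta_N=\frac{(2N+1)^2}{4N(N+1)},\qquad U_N=\sum_{i=0}^{N-1}\frac{(1/2)_i(1/2-N)_i}{(1-N)_i\,i!}\,t^i,\qquad W=U_{N+1}\,u-\beta_NU_N\,v,
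\end{equation}
where $u$ and $v$ are indeterminates. The symbol $[\varphi^j]$ extracts a Taylor coefficient.

\medskip
\noindent{\bf Theorem 1.} {\em Let $N\geq0$ be an integer and let $j=2n+\epsilon\geq2$.
\begin{itemize}
\item[(a)] The factorization (\ref{form}) holds with
\begin{equation}\label{K}
K^{(j)}_i=-[\varphi^j]\,\cos^N\!\varphi\,\sin^{2i+\epsilon}\!\varphi
\end{equation}
and with polynomials $C^{(j)}_m(N;t)\in t^m\Q[t]$ which satisfy (\ref{pal}).
\item[(b)] For $N\geq1$ and $0\le m\le j$, the order of $C^{(j)}_m$ at $t=0$ is exactly $m$ and its degree is exactly $n(2N+1)$.
\item[(c)] For $N\geq1$, with $C^{(0)}_0=1$, $C^{(1)}_0=c_N$ and $C^{(1)}_1=0$, we have modulo $t^N$
\begin{equation}\label{expl}
\sum_{j\ge0}\sum_{m=0}^j\frac{C^{(j)}_m(N;t)}{t^m}\,u^{j-m}v^m\equiv
\cos^NW+c_N\cos^{N-1}W\,\bigl[u+F_N(\sin W\cos W-W)\bigr].
\end{equation}
\end{itemize}}

Together with (\ref{pal}), part (c) gives the first $N$ and the last $N$ coefficients of each polynomial. The whole polynomial is produced by the recursion (\ref{rec}) below.

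\subsection{Results for non-integer $N$}

By an {\em abelian integral} we mean a convergent integral $\int R(x,t)\,dx$, where $R$ is algebraic in $x$ and $t$, and the path either is closed or has end points algebraic in $t$. For rational $N$ the function $F_N$ is of this kind.

\medskip
\noindent{\bf Theorem 2.} {\em Let ${\rm Re}\,N>-1/2$, $N\notin\mathbb Z$ and $j\geq2$.
\begin{itemize}
\item[(a)] The function $f^{(j)}_{N,N}$ is transcendental over the field generated over $\C$ by $F_N$, $F_{N+1}$ and all powers $t^\kappa$, $\kappa\in\C$.
\item[(b)] If $N$ is rational, then $f^{(j)}_{N,N}$ is not a polynomial in abelian integrals with coefficients algebraic in $t$.
\end{itemize}}

\section{The derivation of the differential relations}

We write $\tau_N$ as a determinant built from two Hankel matrices, as in \cite{bo,wf}, and differentiate it by means of commutators in the manner of Tracy and Widom \cite{tw}. In this section $\nu$ takes both values, and a bar denotes the replacement $\nu\to-\nu$. Note that $\bar\tau_N=\tau_N$. We first take ${\rm Re}\,N>2$.

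\subsection{Determinants}

The moments
\[
Q^\nu_m=\frac1\pi\int_0^k\frac{x^{m-1}dx}{w(x)^{2\nu}}=\frac{\Gamma(m+\nu)\Gamma(1-\nu)}{\pi\,\Gamma(m+1)}\,k^{m+\nu}\,{}_2F_1([\nu,m+\nu];[m+1];t)
\]
reduce to $Q_m$ for $\nu=1/2$. Gauss's contiguous relations give
\begin{equation}\label{cont}
\delta Q^\nu_m=2(m+1-\nu)Q^\nu_{m+1}-(m+\nu)sQ^\nu_m=(m-\nu)sQ^\nu_m-2(m-1+\nu)Q^\nu_{m-1}.
\end{equation}
With indices $a,b\geq0$ define
\[
A_{ab}=\lambda Q^\nu_{N+1+a+b},\qquad B=\bar A,\qquad q_a=\lambda Q^\nu_{N+a},\qquad \Omega=(1+AB)^{-1},
\]
and let $e_a$ be the unit vectors. Then $\bar\Omega=\Omega^T$, and $\Omega A$ is symmetric. The entries of $A$, $B$ and $q$ decay exponentially, so all sums below converge absolutely at each order in $\lambda$.

The matrices $A$ and $B$ are the moment matrices of the $x$ and $y$ measures in $I_{n,n}$. The Cauchy--Binet formula and Cauchy's determinant therefore give the first of the identities
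\begin{equation}\label{det}
\tau_N=\det(1+AB),\qquad \sigma_{N+1}=\tau_N\,(\Omega A)_{00}.
\end{equation}
The second follows from the first if we add a point mass at $0$ to the $y$ measure and differentiate with respect to that mass.

Replacing $N$ by $N+1$ deletes row and column $0$ of $1+AB$. Hence
\begin{equation}\label{minors}
\Omega_{00}=\tau_{N+1}/\tau_N,\qquad \Omega_{00}\Omega_{11}-\Omega_{01}\Omega_{10}=\tau_{N+2}/\tau_N,
\end{equation}
and the matrix $\Omega$ for $N+1$ has entries $\Omega_{ab}-\Omega_{a0}\Omega_{0b}/\Omega_{00}$, $a,b\ge1$. Replacing $N$ by $N-1$ adds $q\bar q^{\,T}$ to $AB$. This multiplies $(1+AB)^{-1}q$, with $q$ kept fixed, by $\tau_N/\tau_{N-1}$. Thus (\ref{det}) for $N-1$ gives the first, and then the second, of
\begin{equation}\label{rOm}
r_N=(\Omega q)_0,\qquad r_{N+1}=(\Omega q)_1-r_N\,\Omega_{10}/\Omega_{00}.
\end{equation}

\subsection{Derivatives}

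Let $X$ and $Y$ be the matrices whose only nonzero entries are
\[
X_{a,a+1}=2(a+1),\quad X_{aa}=-as,\quad Y_{a+1,a}=2(N+a+1-\nu),\quad Y_{aa}=-(N+a+1+\nu)s .
\]
We apply the first form of (\ref{cont}) to $A$ and $q$, and the second form to $B$. This gives
\begin{equation}
\delta A=XA+AY,\qquad \delta B=-YB-BX-2(N-\nu)\,e_0\bar q^{\,T},\qquad \delta q=Y^Tq+sq .
\end{equation}
It follows that $h_N={\rm tr}\,\Omega\,\delta(AB)=-2(N-\nu)\,\bar q^{\,T}\Omega Ae_0$. Computing $\delta(AB)$ directly, and also as the transpose of $\delta(BA)$, we find
\begin{align}
\delta\Omega&=[X,\Omega]+2(N-\nu)\,\Omega Ae_0\,\bar q^{\,T}\Omega,\label{O1}\\
\delta(e_0^T\Omega)&=e_0^T[Y^T,\Omega]-h_N\,e_0^T\Omega,\label{O2}\\
\delta(B\Omega)&=-YB\Omega-B\Omega X-2(N-\nu)\,\Omega^Te_0\,\bar q^{\,T}\Omega.\label{O3}
\end{align}
In the last line we used $1-B\Omega A=\Omega^T$.

Applying (\ref{O2}) to $e_0$, $e_1$ and $q$ gives
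\begin{align*}
\delta\Omega_{00}&=2(N+1-\nu)\,\Omega_{10}-h_N\Omega_{00},\\
\delta\Omega_{01}&=2(N+1-\nu)(\Omega_{11}-\Omega_{00})+(s-h_N)\Omega_{01},\\
\delta r_N&=2(N+1-\nu)(\Omega q)_1-\bigl((N+\nu)s+h_N\bigr)r_N .
\end{align*}
By (\ref{minors}), the first line and its barred version say that
\begin{equation}\label{hOm}
h_{N+1}=2(N+1-\nu)\,\Omega_{10}/\Omega_{00}=2(N+1+\nu)\,\Omega_{01}/\Omega_{00}.
\end{equation}
Differentiating the last expression by means of the first two lines, and using (\ref{minors}), we obtain (\ref{toda}). The third line, with (\ref{rOm}) and (\ref{hOm}), becomes
\begin{equation}\label{up}
\bigl(\delta+d+(N+\nu)s\bigr)r_N=2(N+1-\nu)\,r_{N+1}.
\end{equation}
Next we take the $00$ entries of (\ref{O3}) and (\ref{O1}). Since $(\Omega A)_{00}=r_{N+1}\Omega_{00}$, $(B\Omega)_{00}=\bar r_{N+1}\Omega_{00}$ and $\bar q^{\,T}\Omega e_0=\bar r_N$, they read
\begin{equation}\label{down}
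\bigl(\delta-d-(N+1+\nu)s\bigr)\bar r_{N+1}=-2(N-\nu)\,\bar r_N,\qquad
\frac{h_{N+1}}{N+1-\nu}-\frac{h_N}{N-\nu}=2\,r_{N+1}\bar r_N .
\end{equation}

Now let $\nu=1/2$ and put $\rho_1=(2N-1)\bar r_N$, $\rho_2=(2N+3)\bar r_{N+1}$. Equations (\ref{up}), (\ref{down}) and their barred versions are then (\ref{req}), (\ref{rhoeq}) and (\ref{dh}). The relation $\boldsymbol\rho=J{\bf r}+O(\lambda^3)$ follows from $Q^{-1/2}_m=Q_{m+1}+Q_{m-1}-sQ_m$ and from the recurrence
\begin{equation}\label{Qrec}
(2m+1)Q_{m+1}=2ms\,Q_m-(2m-1)Q_{m-1}
\end{equation}
contained in (\ref{cont}).

All the series involved, except $\rho_1$, have coefficients holomorphic for ${\rm Re}\,N>-1/2$. The second row of (\ref{rhoeq}) continues $\rho_1$ to this half plane. The Proposition follows by analytic continuation in $N$.

\section{The derivation of the factorization}

In Secs.~4 and 5, $N$ is a nonnegative integer and
\begin{equation}
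\lambda=\sin\varphi,\qquad G_N=\tau_N\cos^N\!\varphi .
\end{equation}

\subsection{The cases $N=0$ and $N=1$}

We use Jacobi's functions of modulus $k$, with complete integrals $K,E$, nome $\mathsf q$ and zeta function $Z$ \cite[Ch.~21--22]{ww}. Put $\mu_l=2\mathsf q^{l/2}/(1-\mathsf q^l)$ and $\omega=\pi/2K$. The series $(\pi/K)\sum\mu_l\sin l\omega z$ equals $k\sn z$ when summed over odd $l>0$, and $Z(z)$ when summed over even $l>0$. By the addition theorems,
\begin{align*}
\mathcal L(z,z')&:=\frac{2k}{\pi}\,\frac{\sn z\,\cn z'\dn z'}{1-t\sn^2z\,\sn^2z'}=\frac k\pi\bigl[\sn(z+z')+\sn(z-z')\bigr]\\
&\phantom{:}=\frac2K\sum_{l\ \rm odd}\mu_l\sin l\omega z\,\cos l\omega z',\\
\mathcal M(z,z')&:=\frac{2t}{\pi}\,\frac{\sn^2z\,\sn z'\cn z'\dn z'}{1-t\sn^2z\,\sn^2z'}=\frac1\pi\bigl[2Z(z')-Z(z'+z)-Z(z'-z)\bigr]\\
&\phantom{:}=\frac2K\sum_{l\ \rm even}\mu_l(1-\cos l\omega z)\sin l\omega z' .
\end{align*}
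In (\ref{I}) substitute $x=k\sn^2z$ and $y=k\sn^2z'$, with $0<z,z'<K$. Then $dx/(xw(x))=2k^{1/2}dz$ and $yw(y)^2=\cn^2z'\dn^2z'$. Cauchy's determinant gives
\begin{gather*}
I_{n,n}(0)=\frac1{n!^2}\int\det[\mathcal L(z_a,z'_b)]^2,\qquad I_{n,n}(1)=\frac1{n!^2}\int\det[\mathcal M(z_a,z'_b)]^2,\\
I_{n+1,n}(0)=\frac{2k^{1/2}}{\pi\,n!\,(n+1)!}\int\det[\,1\,|\,\mathcal M(z_a,z'_b)]^2,
\end{gather*}
where the last matrix has an extra column of ones.

For $l>0$ of fixed parity the sines are orthogonal on $(0,K)$ with squared norm $K/2$, and so are the cosines. In the third integral the column of ones removes the part of $\mathcal M$ which is constant in $z$, and it is orthogonal to the remaining cosines. In the second integral $\mathcal M^T\mathcal M$ has the matrix ${\rm diag}(\mu_l^2)+2\mu\mu^T$ in the sine basis. Since $Q_0=2k^{1/2}K/\pi$, the Cauchy--Binet formula and Jacobi's products give
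\begin{gather}
\tau_0=\prod_{l\ \rm odd}(1+\lambda^2\mu_l^2)=\frac{\vartheta_4(\varphi)}{\vartheta_4(0)},\qquad
\sigma_0=\lambda Q_0\prod_{l\ \rm even}(1+\lambda^2\mu_l^2)=Q_0\frac{\vartheta_1(\varphi)}{\vartheta_1'(0)},\\
\tau_1=\Bigl(1+\sum_{l\ \rm even}\frac{2\lambda^2\mu_l^2}{1+\lambda^2\mu_l^2}\Bigr)\prod_{l\ \rm even}(1+\lambda^2\mu_l^2)=\frac1{Q_0}\frac{\partial\sigma_0}{\partial\lambda}.
\end{gather}
These are the formulas proposed in \cite{holo,mg}.

Let $S(a)=k^{1/2}\sn(k^{-1/2}a)$. It satisfies $S''=2S^3-sS$ with $S(0)=0$ and $S'(0)=1$, so its Taylor coefficients lie in $\Q[s]$. Put $a_m=\varphi\,Q_m$. We have
\[
\ln\tau_0=\int_0^{\varphi F_0}Z(z)\,dz,\qquad Z(z)=\Bigl(1-\frac EK\Bigr)z-t\int_0^z\sn^2,\qquad 1-\frac EK=\frac{kQ_1}{Q_0}.
\]
Therefore
\begin{equation}\label{init}
\begin{gathered}
G_0=\exp\Bigl(\frac{a_0a_1}{2}-\int_0^{a_0}(a_0-a)S(a)^2da\Bigr),\qquad r_0=S(a_0),\\
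G_1=G_0\Bigl[S'(a_0)+S(a_0)\Bigl(a_1-\int_0^{a_0}S(a)^2da\Bigr)\Bigr].
\end{gathered}
\end{equation}

\subsection{The recursion in $N$}

From now on $a_0,a_1$ are indeterminates. Let $\cA=\Q[s][[a_0,a_1]]$, and extend $\delta$ to $\cA$ by $\delta a_0=a_1-sa_0/2$ and $\delta a_1=sa_1/2-a_0$. Define $a_m$ for $m\ge2$ by the recurrence (\ref{Qrec}). Each step of that recurrence is invertible over $\Q[s]$, so
\begin{equation}\label{AN}
\cA=\Q[s][[a_N,a_{N+1}]]\qquad\mbox{for every }N .
\end{equation}

The substitution $a_m=\varphi\,Q_m$ commutes with $\delta$. It is injective on $\cA$, by the classical algebraic independence of $K$ and $E$ over $\C(t)$. We may thus regard $G_0$, $G_1$ and $r_0$ as elements of $\cA$. The factors $\cos^N\varphi$ drop out of (\ref{toda}) and (\ref{req}), which give
\begin{equation}\label{rec}
G_{N+1}=\frac{G_N^2}{G_{N-1}}\Bigl[1+\frac{(\delta^2-s\delta)\ln G_N}{4N^2-1}\Bigr],\qquad
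r_{N+1}=\frac s2\,r_N+\frac{1}{2N+1}\Bigl[\delta r_N+r_N\,\delta\ln\frac{G_N}{G_{N+1}}\Bigr]
\end{equation}
for $N\ge1$ and $N\ge0$ respectively. Each $G_N$ has constant term $1$. By induction $G_N$ and $r_N$ lie in $\cA$ for all $N$, and both rows of (\ref{req}) hold in $\cA$.

\subsection{The constants $K^{(j)}_i$ and the palindromic property}

Put
\[
u_m=\frac{a_m}{c_mk^{m+1/2}},\qquad \hat r_N=\frac{r_N}{c_Nk^{N+1/2}},
\]
and define the $C^{(j)}_m$ by
\begin{equation}\label{Cdef}
G_N\,(1+c_N\hat r_N)=\sum_{j,m}C^{(j)}_m(N;t)\,u_N^{j-m}u_{N+1}^m .
\end{equation}
Under the substitution $u_m=\varphi F_m$ the left side becomes $\cos^N\!\varphi\,\sum_j\hat f_N^{(j)}\sin^j\!\varphi$. The coefficient of $\varphi^j$ gives (\ref{form}) with the constants (\ref{K}).

The terms of even degree in (\ref{Cdef}) come from $G_N$, and those of odd degree from $k^{-N-1/2}G_Nr_N$. In both cases (\ref{AN}) shows that
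\begin{equation}\label{Ck}
C^{(j)}_m=k^{n(2N+1)+m}\times(\mbox{a polynomial in }k+k^{-1}\mbox{ with rational coefficients}).
\end{equation}
This is the symmetry (\ref{pal}).

\section{The Wronskian cancellation to all orders}

We must still show that $C^{(j)}_m\in t^m\C[[t]]$. In other words, (\ref{Cdef}) should belong to the ring
\[
\cO_N=\C[[t,\,u_N,\,tu_{N+1}]].
\]
We work in $\C((k^{1/2}))[[a_0,a_1]]$, to which $\delta$ and $D$ extend. The required cancellations are best seen in the coordinates
\begin{equation}
\xi=\frac{u_0}{F_0},\qquad \eta=t\,(F_0u_1-F_1u_0)=2(Q_0a_1-Q_1a_0),\qquad \eta_N=\frac{\eta}{t^N}.
\end{equation}
The Wronskian $\eta$ is constant, and $\xi$ is constant up to a multiple of $\eta$:
\begin{equation}\label{Dxi}
D\eta=0,\qquad D\xi=-\frac{\eta}{4(1-t)F_0^2}.
\end{equation}

By (\ref{Qrec}) we have $u_{m-1}=(1+t)u_m-\beta_mtu_{m+1}$, and likewise for $F_m$. Hence $F_mu_{m+1}-F_{m+1}u_m$ is a nonzero constant multiple of $\eta_{m+1}$. The case $m=N$ allows us to replace the generator $tu_{N+1}$ of $\cO_N$ by $\eta_N$. The cases $m<N$ show that $u_N/F_N-\xi\in\eta_N\C[[t]]$. Thus
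\begin{equation}
\cO_N=\C[[t,\xi,\eta_N]],\qquad \cO_0\subset\cO_1\subset\cdots .
\end{equation}
Since $\eta_N=t\eta_{N+1}$ and $D\eta_N=-N\eta_N$, every $g\in\cO_N$ satisfies
\begin{equation}\label{rules}
g-g|_{\eta=0}\in\eta_N\cO_N\subset t\,\cO_{N+1},\qquad Dg\in\cO_N\cap t\,\cO_{N+1}.
\end{equation}
Finally, setting $\eta=0$ and $\xi=\varphi$ is the substitution $u_m=\varphi F_m$. So (\ref{small}) gives
\begin{equation}\label{axis}
G_N|_{\eta=0}\equiv\cos^N\xi,\qquad \hat r_N|_{\eta=0}\equiv F_N\sin\xi\pmod{t^{N+1}\C[[t,\xi]]}.
\end{equation}

\subsection{Even $j$}

The rings $\mathcal B_N=\C[[t,\xi]]+\eta\,\cO_N$ increase with $N$, and $t^N\cO_N\subset\mathcal B_N$. We prove by induction that $G_N,G_{N+1}\in\mathcal B_N$.

With $u=u_0$ and $v=tu_1$, equation (\ref{init}) reads
\begin{equation}\label{init2}
\ln G_0=\frac{uv}4-t\!\int_0^u\!(u-z)\sn^2z\,dz,\quad
\frac{G_1}{G_0}=\cn u\dn u+\sn u\Bigl(\frac v2-t\!\int_0^u\!\sn^2z\,dz\Bigr),\quad \hat r_0=\sn u .
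\end{equation}
All three lie in $\cO_0=\mathcal B_0$.

Now let $N\ge1$ and $G_{N-1},G_N\in\mathcal B_{N-1}$. By (\ref{axis}), $\ln G_N-N\ln\cos\xi$ lies in
\[
\mathcal J=t^{N+1}\cO_{N-1}+\eta\,\cO_{N-1}.
\]
By (\ref{Dxi}) and (\ref{rules}) we have $D\ln\cos\xi\in\mathcal J$ and $D\mathcal J\subset\mathcal J\cap t^{N+1}\cO_N$. Therefore $D^2\ln G_N\in t^{N+1}\cO_N$. Since $\delta^2-s\delta=4t^{-1}(1-t)^2D^2$, the first bracket in (\ref{rec}) lies in $1+t^N\cO_N$. Hence $G_{N+1}\in\mathcal B_N$, which completes the induction.

Using (\ref{axis}) and (\ref{Dxi}) once more, we conclude that
\begin{equation}\label{Gcong}
G_N\equiv\cos^N\xi\pmod{t^N\cO_N},\qquad \hat d:=D\ln(G_N/G_{N+1})\in t^N\cO_N .
\end{equation}

\subsection{Odd $j$}

Put $\gamma_N=(2N+1)^2/(4N+4)$. Equation (\ref{req}) says that $(g_1,g_2)=(\hat r_N,t\hat r_{N+1})$ satisfies
\begin{equation}\label{sys}
\begin{aligned}
(1-t)(D+\hat d)\,g_1&=(N+\hf)\,t\,g_1-\gamma_N\,g_2,\\
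(1-t)(D-\hat d)\,g_2&=(N+1)\,t\,g_1-(N+\hf t)\,g_2 .
\end{aligned}
\end{equation}
We call (\ref{sys}) with $\hat d$ replaced by $0$ the {\em linear system}. It has the solutions $(u_N,tu_{N+1})$ and $(F_N,tF_{N+1})$. Define
\begin{equation}
\varepsilon_N=\hat r_N-F_N\sin\xi-\frac{u_N-\xi F_N}{\cos\xi}.
\end{equation}
We claim that
\begin{equation}\label{rcong}
\varepsilon_N\in t^N\cO_N\qquad(N\geq1).
\end{equation}
We shall use the following consequence of (\ref{rules}) and (\ref{axis}):
\begin{equation}\label{step}
t\varepsilon_{N+1}\in t\,\cO_N+\eta_N^2\cO_N\quad\Longrightarrow\quad \varepsilon_{N+1}\in t\,\cO_{N+1}.
\end{equation}
Indeed, under this hypothesis both the value of $t\varepsilon_{N+1}$ at $\eta=0$ and the remainder lie in $t^2\cO_{N+1}$.

For $N=0$ we calculate modulo $t\cO_0$. There $\xi\equiv u$, $\eta\equiv v$, $Du\equiv-v/4$ and $Dv\equiv0$. The first row of (\ref{sys}), with (\ref{init2}), gives
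\[
t\hat r_1\equiv\frac{v}{\cos u+\hf v\sin u},\qquad
t\varepsilon_1\equiv\frac{v}{\cos u+\hf v\sin u}-\frac{v}{\cos u}.
\]
The last expression is divisible by $v^2$, so $\varepsilon_1\in t\cO_1$ by (\ref{step}).

Now let $N\geq1$ and suppose that $\varepsilon_N\in t\cO_N$. Then $\hat r_N\in\cO_N$, and $t\hat r_{N+1}\in\cO_N$ by (\ref{sys}). Since $\hat d$ and $D\xi$ lie in $t^N\cO_N$, the pair $(g_1,g_2)=(\varepsilon_N,t\varepsilon_{N+1})$ satisfies the linear system modulo $t^N\cO_N$. Its first row gives $g_2\in t\cO_N$, and then (\ref{step}) gives $\varepsilon_{N+1}\in t\cO_{N+1}$. So the supposition holds for all $N\geq1$.

To reach (\ref{rcong}), assume that $g_1,g_2\in t^i\cO_N$ for some $1\leq i<N$. Modulo $t^{i+1}\cO_N$ the linear system reads $(D+N)g_2\equiv0$, $Dg_1\equiv-\gamma_Ng_2$. On this quotient $D$ multiplies $t^i\xi^a\eta_N^b$ by $i-Nb$, which is neither $-N$ nor $0$. Hence $g_1,g_2\in t^{i+1}\cO_N$. This proves (\ref{rcong}).

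In particular (\ref{Cdef}) lies in $\cO_N$ for every $N\geq0$. With (\ref{Ck}) this proves Theorem 1(a).

\subsection{Determination of the coefficients and the degree}

Let $N\geq1$, $u=u_N$ and $v=tu_{N+1}$. By (\ref{Gcong}) and (\ref{rcong}), formula (\ref{expl}) holds with $\xi$ in place of $W$. Write $\xi=b_1u+b_2v$ with $b_1,b_2\in\C[[t]]$. From $b_1F_N+b_2tF_{N+1}=1$ we get $b_1(0)=1$. Since $D\xi\in t^N\cO_N$, we have modulo $t^N$
\[
(1-t)Db_1\equiv-(N+\hf)tb_1-(N+1)tb_2,\qquad (1-t)Db_2\equiv\gamma_Nb_1+(N+\hf t)b_2 .
\]
These congruences determine $b_1$ and $b_2$ modulo $t^N$.

For generic $N$ the corresponding equations are solved by $b_1=F_{-N-1}$, $b_2=-\beta_NF_{-N}$, because they then become the linear system with $N$ replaced by $-N-1$. The Taylor coefficients of order less than $N$ remain finite at our integer $N$, and there they are those of $U_{N+1}$ and $-\beta_NU_N$. Thus $\xi\equiv W$, which proves Theorem 1(c).

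At $t=0$ we have $W=u-\beta_Nv$. So the coefficient of $t^m$ in $C^{(j)}_m$ is $(-\beta_N)^m$ times
\begin{align}
&\binom{2n}{m}[\varphi^{2n}]\cos^N\!\varphi&&(j=2n),\label{leade}\\
&c_N\binom{2n}{m}[\varphi^{2n}]\cos^{N-1}\!\varphi+c_N\binom{2n+1}{m}[\varphi^{2n+1}](\sin\varphi\cos\varphi-\varphi)\cos^{N-1}\!\varphi&&(j=2n+1).\label{leado}
\end{align}
Replace $\varphi$ by $i\varphi$. For $n\geq1$ this shows that (\ref{leade}) and the second term of (\ref{leado}) are nonzero with sign $(-1)^n$, while the first term of (\ref{leado}) has that sign or vanishes. The order at $t=0$ is therefore exactly $m$, and by (\ref{pal}) the degree is exactly $n(2N+1)$. This completes the proof of Theorem 1.

\section{The failure of factorization for non-integer $N$}

Let ${\rm Re}\,N>-1/2$ with $N\notin\mathbb Z$, and let $I=I_{n+\epsilon,n}(N)$ with $n\geq1$. We show that $I$ has no logarithm at $t=0$, but acquires one on other sheets.

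Let $V$ be the space of solutions of (\ref{req}) with $d=0$. Their first components satisfy Legendre's equation
\begin{equation}\label{leg}
\frac{d}{ds}\Bigl((s^2-4)\frac{dQ}{ds}\Bigr)=\Bigl(N^2-\frac14\Bigr)Q .
\end{equation}
Since $J^2=s^2-4$ and $\delta J=(s^2-4)\Sigma$, the solutions of (\ref{rhoeq}) with $d=0$ form the space $JV$.

At each order in $\lambda$, equations (\ref{req})--(\ref{dh}) are inhomogeneous versions of these two linear systems, with sources polynomial in the lower orders. The series $\ln\tau_N$ is found by one more integration. Hence all coefficients continue analytically along every path in $\C\setminus\{\pm2\}$, and the continued series satisfy the same equations.

Let $M$ denote continuation once around $s=2$. The exponents of (\ref{leg}) there are $0,0$, and $Q_N$ is logarithmically singular. So the functions $M^lQ_N=Q_N+l(M-1)Q_N$, $l\in\mathbb Z$, are pairwise non-proportional.

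\subsection{Logarithms on the other sheets}

Let $\mathcal S$ be the ring of finite sums of functions $s^\kappa g(1/s)$, with $\kappa\in\C$ and $g$ analytic at $0$. The function $\ell=\ln s$ is transcendental over $\mathcal S$, and $\mathcal S[\ell]$ is closed under integration. By (\ref{small}) we have $I\in\mathcal S$.

\medskip
\noindent{\bf Lemma.} {\em For all but finitely many $l$, the function $M^lI\in\mathcal S[\ell]$ has degree exactly $n$ in $\ell$.}
\medskip

To prove this, note that (\ref{leg}) is even in $s$, and that its exponents $\pm N-1/2$ at infinity do not differ by an even integer. Hence $V$ has a fundamental matrix without logarithms,
\[
\Phi=\bigl(1+O(s^{-1})\bigr)\,{\rm diag}(s^{-N-1/2},s^{N+1/2}),
\]
in which the first factor has even diagonal entries and odd off-diagonal entries. The fundamental matrix $\tilde\Phi=J\Phi\Sigma$ of $JV$ is $s$ times a matrix of the same form.

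After continuation by $M^l$, write ${\bf r}=\lambda\Phi\alpha$ and $\boldsymbol\rho=\lambda\tilde\Phi\tilde\alpha$. Then
\begin{equation}\label{var}
\delta\alpha=-d\,\Phi^{-1}\Sigma\Phi\,\alpha,\qquad \delta\tilde\alpha=-d\,\tilde\Phi^{-1}\Sigma\tilde\Phi\,\tilde\alpha,\qquad\delta\ln\tau_N=h_N .
\end{equation}
At $\lambda=0$ we have $\alpha=(a,b)^T$ and $\tilde\alpha=(a,-b)^T$, where $a,b$ are the coordinates of $M^lQ_N$.

Let $\{\kappa\}$ stand for $s^\kappa$ times a power series in $s^{-2}$. Both matrices in (\ref{var}) have the form
\[
\begin{pmatrix}1+\{-2\}&\{2N\}\\ \{-2N-2\}&-1+\{-2\}\end{pmatrix}.
\]
The products which enter $d$ and $h_N$ through (\ref{dh}) are
\begin{align*}
\lambda^{-2}r_{N+1}\rho_1&=(s+\{-1\})\,\alpha_2\tilde\alpha_1+\{-1\}\,\alpha_1\tilde\alpha_2+\{-2N-1\}\,\alpha_1\tilde\alpha_1+\{2N+1\}\,\alpha_2\tilde\alpha_2,\\
\lambda^{-2}r_N\rho_2&=(s+\{-1\})\,\alpha_1\tilde\alpha_2+\{-1\}\,\alpha_2\tilde\alpha_1+\{-2N-1\}\,\alpha_1\tilde\alpha_1+\{2N+1\}\,\alpha_2\tilde\alpha_2 .
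\end{align*}

The right sides of (\ref{var}) carry a factor $\lambda^2$. An integration raises the degree in $\ell$ by at most one, and only through the coefficient of $s^{-1}$. By induction, the coefficients of $\lambda^{2i}$ in $\alpha$, $\tilde\alpha$ and $\ln\tau_N$ have degree at most $i$ in $\ell$, and their coefficients of $\ell^i$ are constants.

We keep only these top terms, which form power series in $\zeta=\lambda^2\ell$. Their $\zeta$ derivatives are found by dividing (\ref{var}) by $s^2-4$ and taking the coefficient of $s^{-1}$. A term $\{\kappa\}$ contributes only if $\kappa$ is a positive odd integer. The exponents which occur are $\pm1$, $\pm(2N+1)$, $-4N-3$ and $4N+1$, so only $1$ and possibly $4N+1$ contribute. With $\chi=(N+\hf)(\alpha_2\tilde\alpha_1-\alpha_1\tilde\alpha_2)$ we obtain
\begin{equation}\label{avg}
\begin{gathered}
\alpha_1'=-\chi\alpha_1+c\,\alpha_2^2\tilde\alpha_2,\qquad \alpha_2'=\chi\alpha_2,\qquad
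\tilde\alpha_1'=-\chi\tilde\alpha_1+\tilde c\,\alpha_2\tilde\alpha_2^2,\qquad \tilde\alpha_2'=\chi\tilde\alpha_2,\\
(\ln\tau_N)'=\frac{2N+1}4\bigl[(2N-1)\alpha_1\tilde\alpha_2-(2N+1)\alpha_2\tilde\alpha_1\bigr],
\end{gathered}
\end{equation}
where the constants $c,\tilde c$ come from the exponent $4N+1$.

If $c=\tilde c=0$, then $\chi=(2N+1)ab$ is constant and
\[
\tau_N=e^{-N\chi\zeta},\qquad \tau_N\alpha_1=a\,e^{-(N+1)\chi\zeta}.
\]
At each order in $\zeta$ the terms with $c$ or $\tilde c$ have higher degree in $b$ than these. So in all cases the coefficient of $\zeta^n$ in $\tau_N\alpha_1^\epsilon$ is a homogeneous polynomial $P(a,b)$ which contains the term
\[
\frac{[-(N+\epsilon)(2N+1)]^n}{n!}\,a^{n+\epsilon}b^n\neq0 .
\]
For $\epsilon=0$ the coefficient of $\ell^n$ in $M^lI$ is $P(a,b)$. For $\epsilon=1$ it is $P(a,b)\Phi_{11}$ plus a constant multiple of $\Phi_{12}$. Since $P$ vanishes on only finitely many lines, the Lemma follows.

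Theorem 2(a) is now immediate. Under $M^l$ the functions $F_N$, $F_{N+1}$ and $t^\kappa$ stay in $\mathcal S$. An algebraic relation for $I$ would therefore make $M^lI$ algebraic over $\mathcal S$, which is impossible for a polynomial of positive degree in $\ell$.

\subsection{Abelian integrals}

Let $N$ be rational, and suppose that $I$ is a polynomial in abelian integrals with algebraic coefficients. We include $Q_N$ among these integrals. Remove finitely many points, including $\pm2$, from the $s$ line and pass to a finite cover $\mathcal T$. We can arrange that the coefficients are single valued on $\mathcal T$. We can also arrange that each integral comes from a smooth family of compact curves $\mathcal C$ over $\mathcal T$, whose poles $\mathcal P$ and end points $\mathcal E$ are disjoint sections.

The continuation of the integrals is described by the action of $\Gamma=\pi_1(\mathcal T)$ on
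\[
\cH=\bigoplus H_1(\mathcal C\setminus\mathcal P,\mathcal E;\C)\supset\cH_1\supset\cH_2 .
\]
Here $\cH_1$ is spanned by the closed cycles, and $\cH_2$ by small loops around the poles. The group $\Gamma$ acts trivially on $\cH/\cH_1$ and on $\cH_2$, and $H=\cH_1/\cH_2=\bigoplus H_1(\mathcal C;\C)$. Let $\mathcal G$ be the Zariski closure of $\Gamma$ in $GL(\cH)$. After a further finite cover, $\mathcal G$ is connected. We use two standard facts.
\begin{itemize}
\item[(i)] The image of $\mathcal G$ in $GL(H)$ is semisimple \cite[4.2.6, 4.2.9]{del}.
\item[(ii)] Some power of the monodromy around each puncture of $\mathcal T$ equals $\exp L$, where
\[
L\gamma=\sum_i n_i\langle\gamma,\gamma_i\rangle\gamma_i .
\]
The $\gamma_i$ are disjoint closed curves, $n_i>0$, and $\langle\,,\rangle$ is the intersection number. This is stable reduction for pointed curves, combined with the Picard--Lefschetz formula \cite[Ch.~X]{acg}. In particular $L^2=0$ and $L\in{\rm Lie}\,\mathcal G$.
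\end{itemize}

By (i), ${\rm Lie}\,\mathcal G=\fs\oplus\fr$, where $\fs$ is semisimple and $\fr$, the kernel of the action on $H$, is the Lie algebra of the unipotent radical. The subspace $\fz=\fr\cap\Hom(\cH/\cH_1,\cH_2)$ commutes with $\mathcal G$, and
\begin{equation}\label{emb}
\fr/\fz\subset\Hom(\cH/\cH_1,H)\oplus\Hom(H,\cH_2).
\end{equation}
We argue in three steps.

{\em Every $L$ in (ii) lies in $\fs+[\fs,\fr]+\fz$.} Let $H^0\subset H$ be the space of invariants. For real $\gamma\in H^0$ we have $0=\langle\gamma,L\gamma\rangle=\sum n_i\langle\gamma,\gamma_i\rangle^2$. So the classes of the $\gamma_i$ lie in $(H^0)^\perp=\fs H$. Let $\cH^0$ and $\cH'$ be the preimages of $H^0$ and $\fs H$ in $\cH_1$. Then $L$ acts as zero on $\cH^0$ and on $\cH/\cH'$. So does $\fs$, because these two modules have only trivial composition factors. The $\fr$ component of $L$ is therefore mapped by (\ref{emb}) into $\Hom(\cH/\cH_1,\fs H)\oplus\Hom(H/H^0,\cH_2)$. This module has no $\fs$ invariants, so that component lies in $[\fs,\fr]+\fz$.

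{\em The space $[\fs,\fr]$ annihilates the span $\mathcal I$ of the functions $\gamma I$, $\gamma\in\Gamma$.} By our supposition $\mathcal I$ is a subquotient of a finite sum of tensor powers of $\cH$. Thus $\mathcal I$, like $V$, is a $\mathcal G$ module. Now recall how $I$ is built from (\ref{req})--(\ref{dh}). Solving an inhomogeneous system at an odd order in $\lambda$ adds only composition factors of $V$, and integrating at an even order adds only a trivial factor. Hence every composition factor of $\mathcal I$ occurs in some $V^{\otimes i}$ with $i\equiv\epsilon\pmod2$.

If $\fs$ acts trivially on $V$, then it acts trivially on $\mathcal I$, and the assertion follows. Otherwise ${\rm Lie}\,\mathcal G$ acts on $V$ through $\mathfrak{sl}_2$, and the composition factors of ${\rm End}\,\mathcal I$ are even symmetric powers ${\rm Sym}^{2i}V$. Let $L_2$ be the operator (ii) at a puncture above $s=2$. It is nonzero on $V$, so its square is nonzero on ${\rm Sym}^{2i}V$ for $i\geq1$. By (\ref{emb}), however, each composition factor of $\fr$ is trivial or occurs in $H$, and there $L_2$ acts with square zero. So the image of $\fr$ in ${\rm End}\,\mathcal I$ has only trivial composition factors, and it commutes with $\fs$.

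{\em The contradiction.} Take the base point near $s=\infty$, and let $L_\infty$ be the operator (ii) at the adjacent puncture. All the exponents which occur are rational. We may thus choose the power in (ii) so that $\exp L_\infty$ fixes the powers of $s$ and adds a nonzero constant to $\ell$. Since $\Phi$ has no logarithms, $L_\infty$ vanishes on $V$, and hence on every composition factor of $\mathcal I$. The same is true of $\fr$ on these factors. So the $\fs$ component of $L_\infty$ vanishes on them, and by complete reducibility it vanishes on $\mathcal I$.

By the first two steps $L_\infty$ now acts on $\mathcal I$ as an element of $\fz$, and so it commutes with $\Gamma$. Since $L_\infty I=0$, no branch $\gamma I$ contains $\ell$. But $\Gamma$ contains infinitely many powers of $M$. This contradicts the Lemma and proves Theorem 2(b).

\section{Conclusions}

We have proved the structure conjectured in \cite{amm} for all the diagonal form factors. The palindromic property expresses the fact that the recursion (\ref{rec}) and its initial values are defined over $\Q[k+k^{-1}]$. The degrees come from the Wronskian $\eta$, which is constant in $t$ but has order $t^N$ in the basis $F_N$, $tF_{N+1}$.

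The differential relations of Sec.~3 hold for all complex $N$ with ${\rm Re}\,N>-1/2$. Theorem 2 therefore shows that such relations do not by themselves force multiple integrals to factorize. This bears on the broader suggestion in \cite{amm} that factorization occurs in all integrable models. A Painlev\'e VI equation with a continuous parameter governs the Ising field theory on the pseudosphere \cite{df}, and it would be interesting to identify our integrals at non-integer $N$ with the form factor expansion of that theory. We have not made this identification, and we have not treated the form factors off the diagonal.

\appendix
\section{Comparison with the computed examples}

Formula (\ref{K}) gives
\[
K^{(2)}_0=\frac N2,\quad K^{(3)}_0=\frac{3N+1}6,\quad K^{(4)}_0=-\frac{N(3N-2)}{24},\quad K^{(4)}_1=\frac{3N+2}{6},\quad K^{(5)}_1=\frac{N+1}2 .
\]
For $N=1$ the quadratic part of $G_1$ in (\ref{init}) is $(3a_0a_1-sa_0^2)/2$. With $u_0=(1+t)u_1-\frac98tu_2$ this gives $C^{(2)}_0(1;t)=-(1+t)(2+t+2t^2)/4$. For $N=2$, formula (\ref{expl}) gives
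\[
C^{(4)}_0(2;t)=\frac13+\frac56\,t+O(t^2),\qquad C^{(5)}_0(2;t)=\frac{61}{320}+\frac{253}{384}\,t+O(t^2).
\]
All of these agree with Appendix A of \cite{amm}.

For $N=1,2,3$ we find $K^{(5)}_0=-2/15,\ -61/120,\ -17/15$, whereas the arXiv version of \cite{amm} prints $-4/5,\ -137/40,\ -127/15$. The printed values are misprints: setting $t=0$ in the expressions for $\hat f^{(5)}_N$ listed there, which must vanish, gives our values.

\end{document}
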